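\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=.8in,vmargin=1in]{geometry}
\DeclareMathOperator{\Av}{Av}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lrm}{lrm}\DeclareMathOperator{\fix}{fix}\DeclareMathOperator{\wt}{wt}
\newcommand{\si}{\sigma}\newcommand{\al}{\alpha}\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}
\newcommand{\fI}{\mathfrak I}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Inversion polynomials for permutations avoiding an arbitrary pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for any finite set of patterns, the generating function for the inversion polynomials of the avoiders is meromorphic in the whole plane when $|q|<1$. For each single pattern we find the asymptotic form of these polynomials. Claesson, Jel\'{\i}nek, and Steingr\'{\i}msson conjectured that the number of permutations of length $n$ with $k$ inversions avoiding a given nonidentity pattern is weakly increasing in $n$. We prove this for every such pattern when $k\le Cn$, with $C$ arbitrary and $n$ large. For $1324$ we prove it when $k\le cn^2/\log^2n$. The best previous range for $1324$ was $k\le 2n+O(\sqrt n)$.
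\end{abstract}

\section{Introduction}

Our starting point is the work of Cheng, Elizalde, Kasraoui, and Sagan~\cite{ceks}. They proved a recursion, conjectured by Dokos et al.~\cite{ddjss}, for the inversion polynomial of $321$-avoiding permutations, and they expanded its generating function as a continued fraction. Those arguments depend on the Catalan structure of the class. Our goal is to find out what holds for every pattern. We begin with notation.

Let $\Av_n(\Pi)$ be the set of permutations of length $n$ avoiding all patterns in $\Pi$. Write $\inv\si$, $\lrm\si$, and $\fix\si$ for the numbers of inversions, left-right maxima, and fixed points of $\si$. Put
$$
I_n(\Pi;q,t,x)=\sum_{\si\in\Av_n(\Pi)}q^{\inv\si}t^{\lrm\si}x^{\fix\si},
\qquad
\fI_\Pi(q,t,x;z)=\sum_{n\ge0}I_n(\Pi;q,t,x)z^n,
$$
and drop $t,x$ from the notation when they equal $1$. At $q=1$ these series can be wild: Garrabrant and Pak~\cite{gp} showed that they need not be D-finite. On the other hand, $\fI_{321}(q;z)$ is a quotient of two $q$-Bessel series~\cite{bdpp}, and so is meromorphic for $|q|<1$. This last feature turns out to be universal.

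\begin{thm}\label{mero}
Let $\Pi$ be any finite set of patterns. Then $\fI_\Pi(q,t,x;z)$ extends to a meromorphic function on $\{|q|<1\}\times\mathbb C^3$, which for each fixed $q,t,x$ is meromorphic in $z\in\mathbb C$. Moreover, $\lim_n I_n(\Pi;q)^{1/n}$ exists for $0<q<1$.
\end{thm}

For a single pattern we can say more. The {\em direct sum} $\al\oplus\be$ places $\be$ above and to the right of $\al$, and the {\em skew sum} $\al\ominus\be$ places it below and to the right. Every permutation is uniquely a direct sum of indecomposable ones, its {\em components}. The Marcus--Tardos theorem~\cite{mt} states that for every pattern $\tau$ there is a $K$ with $\#\Av_n(\tau)\le K^n$ for all $n$. If $\rho$ is indecomposable, then its avoiders are closed under direct sums. So by Fekete's lemma, as in~\cite{arr},
$$
L_\rho(q)=\lim_n I_n(\rho;q)^{1/n}=\sup_n I_n(\rho;q)^{1/n}<\infty\qquad(0<q\le1).
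$$

\begin{thm}\label{asym}
Let $\tau$ be a nonidentity pattern with components $\tau_1,\dots,\tau_r$, and let $0<q<1$. Suppose that $L=\max_iL_{\tau_i}(q)$ is attained by exactly $\nu$ indices $i$. Then
$$
I_n(\tau;q)=\bigl(P(n)+O(\theta^n)\bigr)L^n
$$
for some $\theta<1$ and some polynomial $P$ of degree $\nu-1$.
\end{thm}

Reversing the patterns gives the corresponding statements for $q>1$. After division by $[n]_q!$, Theorem~\ref{asym} describes the probability that a Mallows permutation avoids $\tau$. This probability was bounded by Crane and DeSalvo~\cite{cd} and studied for patterns of length three by Pinsky~\cite{pin}.

Our main result concerns the coefficients. Write $I_n(\tau;q)=\sum_ka_{n,k}(\tau)q^k$. Claesson, Jel\'{\i}nek, and Steingr\'{\i}msson~\cite[Conjecture 20]{cjs} conjectured that every nonidentity pattern satisfies
\begin{equation}\label{cjs}
a_{n,k}(\tau)\le a_{n+1,k}(\tau)
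\end{equation}
for all $n$ and $k$. This is trivial unless $\tau$ begins with its minimum and ends with its maximum, and~\cite{cluv} lists it as open for all the remaining patterns. Most attention has gone to $1324$. For that pattern, Linusson and Verkama~\cite{lv} proved~\eqref{cjs} for $k\le2n-7$, and Meng~\cite{meng} recently reached $k\le 2n-7+c\sqrt n$ for large $n$. Call $\tau$ a {\em Fibonacci pattern} if each of its components is $1$ or $21$. An example is $1324=1\oplus21\oplus1$.

\begin{thm}\label{mono}
Let $\tau$ be a nonidentity pattern.
\begin{enumerate}
\item[(a)] If $\tau$ is a Fibonacci pattern, in particular if $\tau=1324$, then there is a $c>0$ such that~\eqref{cjs} holds for all $n\ge2$ and $k\le cn^2/\log^2n$.
\item[(b)] For arbitrary $\tau$ and every $C$, inequality~\eqref{cjs} holds for all sufficiently large $n$ and all $k\le Cn$.
\end{enumerate}
\end{thm}

Since $k\le\binom n2$ always, the range in (a) is within a factor $O(\log^2n)$ of the whole range. We prove nothing when $k$ has order $n^2$. In particular, we do not obtain the bound on the growth rate of $\Av(1324)$ that the full conjecture would imply.

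The paper is organized as follows. Section~\ref{mot} proves Theorem~\ref{mero} using labeled Motzkin paths. Section~\ref{cut} collects facts about direct sums. In Section~\ref{gap} we show that large components are exponentially rare and deduce Theorem~\ref{asym}. Section~\ref{add} gives a way to convert spare inversions into many permutations. This is applied in Sections~\ref{fib} and~\ref{rest} to prove the two parts of Theorem~\ref{mono}.

\section{A proof of Theorem~\ref{mero} using Motzkin paths}\label{mot}

We use the encoding of permutations due to Foata and Zeilberger~\cite{fz} and Biane~\cite{bia}. The idea that a bounded number of open places leaves only finitely many states is familiar from the insertion encoding~\cite{alr}. Compact operators were applied to consecutive patterns in~\cite{ekp}.

The diagram of $\si$ has a dot in column $i$ and row $\si(i)$ for each $i$. Let $D_i$ be its lower left $i\times i$ corner. It has $h_i$ empty rows and $h_i$ empty columns, where the {\em height} $h_i$ is $\#\{j\le i:\si(j)>i\}$. Put $h=h_{i-1}$ and $h'=h_i$. We obtain $D_i$ from $D_{i-1}$ by adding a row and a column and making one of the following {\em moves}.
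\begin{itemize}
\item The {\em corner move} puts a dot in the new corner. Its weight is $q^{2h}x$, multiplied by $t$ if $h=0$.
\item The move $(a,b)$, where $0\le a,b\le h$, puts a dot in the new column at the $a$th lowest empty row if $a>0$, and a dot in the new row at the $b$th leftmost empty column if $b>0$. Its weight is $q^{h'+\max(a-1,0)+\max(b-1,0)}$, multiplied by $t$ if $b=1$.
\end{itemize}
Permutations of length $n$ correspond bijectively to sequences of $n$ moves from height $0$ to height $0$.

\begin{lem}
The product of the weights of the moves of $\si$ is $q^{\inv\si}t^{\lrm\si}x^{\fix\si}$.
\end{lem}
\begin{proof}
The exponents of $t$ and $x$ are immediate. Charge each inversion to the first move that places one of its dots. The corner move is charged $2h$, and $(0,0)$ is charged $0$. For $a,b>0$, the moves $(a,0)$, $(0,b)$, and $(a,b)$ are charged $h+a-1$, $h+b-1$, and $2h+a+b-3$. Adding the telescoping quantity $\binom{h'+1}2-\binom{h+1}2$ gives the stated exponents of $q$.
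\end{proof}

Allowing only $a,b\le1$, and corner moves only at height $0$, selects the $321$-avoiders and recovers the Jacobi-type continued fraction of~\cite{ceks}. For general $\Pi$ the path must carry some memory.

\begin{proof}[Proof of Theorem~\ref{mero}]
Let $N$ be the greatest length of a pattern in $\Pi$. A {\em trace} of $D_i$ is an array obtained by deleting all but at most $N$ of its dots, together with their rows and columns. The {\em state} of $D_i$ is its set of traces. A trace has size at most $h_i+N$, so each height has finitely many states. The traces of $D_i$ arise from those of $D_{i-1}$ by making the same move and then deleting dots. So a state and a move determine the next state. At height $0$ the state lists the patterns of length at most $N$ that occur, and hence decides whether $\Pi$ is avoided.

Let $T$ be the operator on $\ell^1(\text{states})$ that sends a state to the weighted sum of its successors. Then $\fI_\Pi=f\bigl((1-zT)^{-1}e\bigr)$ for small $z$, where $e$ is the empty state and the bounded functional $f$ sums the coordinates of the $\Pi$-avoiding states of height $0$.

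There are $(h+1)^2+1$ moves from height $h$, and the weight of each is divisible by $q^{h'}$. Let $Q$ be the projection onto the finite-dimensional span $V$ of the states of height less than $H$, and put $E=(1-Q)T$. Fix a polydisc with compact closure in $\{|q|<1\}\times\mathbb C^3$. On it $T$ is holomorphic, and $\|E\|\to0$ uniformly as $H\to\infty$. Choose $H$ so that $\|zE\|\le1/2$ there, and let $G=QT(1-zE)^{-1}$. Then $1-zT=(1-zG)(1-zE)$ and $G$ maps into $V$. Therefore
$$
\fI_\Pi=f\bigl((1-zE)^{-1}(1-zG|_V)^{-1}e\bigr).
$$
By Cramer's rule this is a holomorphic function divided by $\det(1-zG|_V)$, which equals $1$ at $z=0$. The polydisc was arbitrary, so the first assertion follows.

Now fix $0<q<1$, write $I_n=I_n(\Pi;q)$, and let $R$ be the radius of convergence. If $R=\infty$, then the limit is $0$. Otherwise $I_nR^n=u_n+O(\theta^n)$, where $\theta<1$ and $u_n$ is a nonzero linear combination of terms $n^j\omega^n$ with $|\omega|=1$. Thus $u_n$ satisfies a linear recurrence, say of order $J$, whose companion matrix has all its eigenvalues on the unit circle. It follows that $\max_{0\le j<J}|u_{n+j}|\ge n^{-O(1)}$. Deleting the last entry shows that $I_{n+1}\le(n+1)I_n$. Hence $I_n\ge R^{-n}n^{-O(1)}$, and the limit is $1/R$.
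\end{proof}

\section{Cuts and stages}\label{cut}

From now on we regard $\si$ as the set of points $(i,\si(i))$, and $\si-u$ is the pattern left when the point $u$ is deleted. The {\em displacement} of $(i,\si(i))$ is $|\si(i)-i|$. This point {\em spans} the integer $p$ if $\min(i,\si(i))\le p<\max(i,\si(i))$. A point of displacement $e$ belongs to at least $e$ inversions, so the displacements sum to at most $2\inv\si$. Exactly $2h_p$ points span $p$, and each of those above the diagonal is inverted with each of those below it. Thus
\begin{equation}\label{height}
\sum_ph_p\le\inv\si\qquad\text{and}\qquad h_p^2\le\inv\si .
\end{equation}
Call $p$ a {\em cut} if $h_p=0$, that is, if $\si=\al\oplus\be$ with $\al$ of length $p$. A {\em singleton} is a component of length one, and a {\em run} is a sequence of consecutive singletons.

Fix a nonidentity pattern $\tau=\tau_1\oplus\dots\oplus\tau_r$ with the $\tau_i$ indecomposable. We write $\tau_{\le i}$, $\tau_{>i}$, and so on for the evident partial sums. The {\em stage} of a $\tau$-avoider $\al$ is the least $i$ such that $\al$ avoids $\tau_{\le i}$. The stage of a cut $\al\oplus\be$ is that of $\al$. A cut of stage $i$ is {\em good} if $\tau_i\ne1$.

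\begin{lem}\label{stage}
Let $\al\oplus\be$ avoid $\tau$, and let $\al$ have stage $i$.
\begin{enumerate}
\item[(a)] The permutation $\be$ avoids $\tau_{\ge i}$. If $\ga$ avoids $\tau_i$, then $\al\oplus\ga$ has stage $i$, the sum $\al\oplus\ga\oplus\be$ avoids $\tau$, and the cuts in $\be$ keep their stages.
\item[(b)] Among the cuts immediately preceding any $r$ components of a $\tau$-avoider, at least one is good. The cut following a run of length $r$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
An indecomposable pattern in a direct sum lies in one summand. So for $j\ge i$, the sum $\al\oplus\be$ contains $\tau_{\le j}$ if and only if $\be$ contains $\tau_i\oplus\dots\oplus\tau_j$. This gives (a). A component following a cut that is not good raises the stage, which never exceeds $r$. A singleton following a good cut does not change it. This gives (b).
\end{proof}

Inserting a singleton at the first good cut is therefore an injection that preserves avoidance and the inversion number. A permutation of length $n$ with $k$ inversions has at least $n-k$ components. Hence
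\begin{equation}\label{easy}
\text{inequality~\eqref{cjs} holds for } k\le n-r.
\end{equation}

\section{Large components and a proof of Theorem~\ref{asym}}\label{gap}

Fix $0<q\le1$, a number $L\ge\max_iL_{\tau_i}(q)$, and a constant $C$. Note that $L\ge1$. Give $\si$ the weight $\wt\si=q^{\inv\si}L^{-|\si|}$, which cannot decrease when points are deleted. Call a permutation {\em sparse} if it has length at most $n$ and at most $Cn$ inversions. A family depending on $n$ is {\em negligible} if its total weight is $O(\theta^n)$ for some $\theta<1$.

Let $\rho$ be a component of $\tau$, and let $B_\rho(z)$ be the sum of $q^{\inv\si}z^{|\si|}$ over the indecomposable $\rho$-avoiders. The series $\fI_\rho(q;z)=1/(1-B_\rho(z))$ converges for $0\le z<1/L$. Together with the definition of $L_\rho$, this gives
\begin{equation}\label{one}
B_\rho(1/L)\le1\qquad\text{and}\qquad\wt\Av_m(\rho)\le1\quad\text{for all }m.
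\end{equation}
The next lemma plays the role of the mass gap for self-avoiding walks~\cite[Chapter 4]{ms}.

\begin{lem}\label{mass}
The sparse indecomposable $\rho$-avoiders of length $n$ are negligible.
\end{lem}
\begin{proof}
Given $D$, we will choose $\ell$ large in terms of $D$, and then $D'$ large in terms of both. Put $D_0=1$ and $D_{j+1}=D_j'$. For each $\si$ there is a $j\le4C$ such that the displacements lying in $(D_j,D_{j+1}]$ sum to at most $n/2$. It suffices to treat one $j$, so write $D=D_j$. Call a point {\em short}, {\em medium}, or {\em long} according as its displacement is at most $D$, in $(D,D']$, or greater than $D'$.

At least $n/2$ of the integers $0,\dots,n$ are spanned by no medium point. Choosing greedily among them, we divide $(0,n]$ into at least $n/(5\ell)$ {\em segments}, each of length at least $\ell$, whose endpoints are spanned by no medium point. The {\em pattern} of a segment is formed by the short and medium points with both coordinates in it. A segment is {\em special} if it contains a coordinate of a long point, and {\em ordinary} otherwise. There are at most $2Cn/D'$ long points and at most $4Cn/D'$ special segments.

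Let $\pi$ be the pattern of an ordinary segment, so that $|\pi|\ge\ell-2D$. There are two cases.
\begin{enumerate}
\item[(i)] A long point spans the whole segment. With $\pi$ it forms $1\ominus\pi$ or $\pi\ominus1$, which is an indecomposable $\rho$-avoider. Put $\omega=q^{|\pi|}\wt\pi=L\wt(1\ominus\pi)$.
\item[(ii)] No long point spans any part of the segment. Let $p$ lie in the segment at distance at least $D$ from its ends. Since $p$ is not a cut of $\si$, it is spanned by a point on each side of the diagonal. These two points belong to $\pi$ and form an inversion across $p$. So one component of $\pi$ contains all but at most $2D$ of its points. Put $\omega=\wt\pi$.
\end{enumerate}
The inversions with the long point counted in (i) are different for different segments. Hence $\wt\si$ is at most the product of the $\omega$'s and the weights of the special patterns.

The short points spanning a given endpoint can be chosen in at most $2^{4D^2}$ ways. These points and $\pi$ determine the length of an ordinary segment. So the sum of $\omega$ over all choices for an ordinary segment with a given left endpoint is at most a constant, depending on $D$ and $L$, times the weight of the indecomposable $\rho$-avoiders of length at least $\ell-4D$. By~\eqref{one} we can choose $\ell$ to make this sum at most $1/4$.

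To specify $\si$, first give the long points, the endpoints of the special segments, and the short points spanning those endpoints. Since the displacements sum to at most $2Cn$, there are at most $e^{\eta n}$ choices, where $\eta\to0$ as $D'\to\infty$. By~\eqref{one}, the patterns of each special segment have total weight at most $1$. Finally, fill each of the at most $4Cn/D'+1$ remaining gaps with ordinary segments. At least $n/(5\ell)-4Cn/D'$ are needed in all, and $\sum_{s\ge0}2^{-s}=2$. So the total weight is at most
$$
e^{\eta n}\,2^{-n/(5\ell)+4Cn/D'}\,2^{4Cn/D'+1},
$$
which is exponentially small if $D'$ is large enough.
\end{proof}

\begin{lem}\label{negl}
Fix $\ep>0$.
\begin{enumerate}
\item[(a)] The sparse $\tau$-avoiders have total weight at most $e^{o(n)}$.
\item[(b)] Those in which some block of at least $\ep n$ consecutive entries forms an indecomposable pattern avoiding one of the $\tau_i$ are negligible. If $L>1$, so are those with a run of length $\ep n$.
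\item[(c)] Let $0<\de\le\ep/(20r)$. The sparse $\tau$-avoiders with all displacements at most $\de n$, and with no cut in some interval of $\ep n$ positions, are negligible.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Delete the points spanning multiples of $\lceil n^{2/3}\rceil$. By~\eqref{height} there are $O(n^{5/6})$ of them, so they can be specified in $e^{o(n)}$ ways. What remains is a direct sum of $O(n^{1/3})$ blocks. Fewer than $r$ of the blocks contain every $\tau_i$, and each of these has at most $\lceil n^{2/3}\rceil!$ possibilities. Each other block contributes weight at most $r$ by~\eqref{one}.

(b) The permutation is determined by the ends of the block, the $O(\sqrt n)$ points spanning them, and the patterns before, in, and after the block. Apply (a) to the outer two patterns. To the middle one apply Lemma~\ref{mass} with $C/\ep$ in place of $C$, or note that a run has weight at most $L^{-\ep n}$.

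(c) The positions of an inversion differ by less than $2\de n$. Inside the given interval, choose $r$ subintervals of length about $8\de n$, at mutual distances at least $2\de n$. Their patterns form a direct sum, so for some $i$ the $i$th pattern avoids $\tau_i$. Every place in this subinterval more than $2\de n$ from its ends is crossed by an inversion lying within the subinterval. So its pattern has a component of length at least $3\de n$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
We claim that the indecomposable $\tau$-avoiders of length $n$ are negligible. Those that are not sparse have weight at most $K^nq^{Cn}$, so choose $C$ large. Those with a point of displacement greater than $\de n$ have weight at most $n^2q^{\de n}e^{o(n)}$, as we see by deleting that point and using Lemma~\ref{negl}(a). The others are covered by Lemma~\ref{negl}(c) when $\de$ is small.

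For $i<j\le r$, let $M_{ij}(z)$ be the sum of $q^{\inv\si}z^{|\si|}$ over the indecomposable $\si$ that take stage $i$ to stage $j$. Those that leave stage $i$ unchanged are counted by $B_{\tau_i}$. Reading a permutation one component at a time gives
$$
\fI_\tau(q;z)=\sum_{1=i_0<\dots<i_s\le r}\frac1{1-B_{\tau_{i_0}}}\,M_{i_0i_1}\,\frac1{1-B_{\tau_{i_1}}}\cdots M_{i_{s-1}i_s}\,\frac1{1-B_{\tau_{i_s}}}.
$$
By the claim, all the $B_{\tau_i}$ and $M_{ij}$ converge in a disc of radius greater than $1/L$. Consequently $B_{\tau_i}(1/L)=1$ if $L_{\tau_i}(q)=L$, and $B_{\tau_i}(1/L)<1$ otherwise. In the first case $B_{\tau_i}$ has nonnegative coefficients and contains the term $z$. So the only zero of $1-B_{\tau_i}$ in $|z|\le1/L$ is a simple one at $1/L$. Finally, $M_{i,i+1}\ne0$ because it counts $\tau_i$ itself. All terms are nonnegative on $[0,1/L)$, so $\fI_\tau$ has a pole of order exactly $\nu$ at $1/L$. It has no other singularity in $|z|\le 1/L$, and the theorem follows.
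\end{proof}

\section{Adding inversions}\label{add}

If $\tau_1\ne1$, then $\si\mapsto1\oplus\si$ proves~\eqref{cjs}. So for the rest of the paper we assume that $\tau_1=1$.

Our plan for Theorem~\ref{mono} is to define an injection on most avoiders. In each remaining avoider we delete the points of large displacement. This loses some information but frees many inversions. The next lemma shows that spending those inversions more than makes up for the loss.

\begin{lem}\label{spend}
Fix $0<\de<1/100$ and let $n\to\infty$. Let $w,k,m,M$ be integers with
$$
w=o(n),\qquad 0<k\le w^2,\qquad m\ge5\de n,\qquad 0\le M\le m/(8w).
$$
Let $\mathcal F$ be a set of $\tau$-avoiders, each with length between $n/2$ and $n$, at most $k-m$ inversions, and first entry at most $3\de n/2$. Then there are at least
$$
\frac{\#\mathcal F}{n}\left(\frac{w^2}{k}\right)^M
$$
$\tau$-avoiders with exactly $k$ inversions and the following form. Each comes from some $\si\in\mathcal F$ by inserting at most $M+k/(2\de n)$ points among the first $5\de n$ rows and columns, and every cut of $\si$ beyond $5\de n$ keeps its stage.
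\end{lem}
\begin{proof}
Suppose we insert a new entry immediately to the left of the first entry $y$ that is smaller than it. The new entry is a left-right minimum. Since $\tau_1=1$, it can occur in a copy of $\tau_{\le j}$ only as the first point, and there it can be replaced by $y$. So such insertions preserve avoidance, and they preserve the stage of each cut beyond the new point.

We may assume that $\mathcal F$ is nonempty, so that $m\le k$ and $M\le w$. Take $\si\in\mathcal F$ and a multiset of $M$ elements of $(w,2w]$. For each element $v$, in increasing order, insert as above an entry whose value lies just above the old value $v$ and any entries already inserted there. A new entry has at most $2w+M$ smaller entries. Each entry to its left is an old one that precedes and exceeds all of $1,\dots,w$, and there are at most $k/w\le w$ of these. So we add at most $4Mw\le m/2$ inversions in all.

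Put $a=\lceil2\de n\rceil$. The first entry is now at most $a$, and the number $m'$ of inversions still needed is at least $m/2\ge a$. Write $m'=b_1+\dots+b_j$, where $b_i=a+i-1$ for $i<j$ and $a+j-1\le b_j<2a+2j$. Then $j\le k/a=o(n)$. For $i=1,\dots,j$, prepend an entry exceeding exactly $b_i$ of the current entries. Each exceeds the previous first entry, so these are insertions of the permitted kind.

There are at least $\#\mathcal F\,w^M/M!$ choices of $\si$ and the multiset. The choice can be recovered from the output if we know $j$ and the set of the first $M$ inserted points. These points are left-right minima with value greater than $w$. Each such minimum is the larger entry of at least $w$ inversions, so there are at most $k/w$ candidates. Thus each output arises at most $n(k/w)^M/M!$ times.
\end{proof}

\section{A proof of Theorem~\ref{mono} for Fibonacci patterns}\label{fib}

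In this section $\tau$ is a Fibonacci pattern, so a stage $i$ is good exactly when $\tau_i=21$. Such a pattern is its own inverse. We state definitions and arguments for a point above the diagonal, and obtain those for a point below it by taking inverses. Throughout, $n$ is large and $k\le cn^2/\log^2n$. Thresholds such as $n/5$ always refer to $n$, even for permutations of length $n+1$.

Suppose that $\si-u=\al\oplus\be$ avoids $\tau$, that $\al$ has good stage $i$, and that $u$ lies to the left of all of $\be$ and above all of $\al$. Call $u$ {\em left-safe} if the points to its left avoid $\tau_{<i}$, and {\em right-safe} if the points above it avoid $\tau_{>i}$.

\begin{lem}\label{safe}
If $u$ is left-safe or right-safe, then $\si$ avoids $\tau$. The converse holds if $\be$ begins with a singleton lying below $u$.
\end{lem}
\begin{proof}
Suppose a copy of $\tau$ uses $u$ in its $j$th component. If $j<i$, then $\be$ contains $\tau_{\ge i}$. If $j>i$, then $\al$ contains $\tau_{\le i}$. Both are impossible, so $j=i$ and $u$ is safe on neither side. Conversely, if $u$ is safe on neither side, then $u$ and the singleton supply the $21$ between a copy of $\tau_{<i}$ and a copy of $\tau_{>i}$.
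\end{proof}

We now define two injections. They are modeled on the maps that Linusson and Verkama~\cite{lv} use for $1324$, which lengthen a run while holding one extreme point in place.

An integer $p\le0.99n$ is a {\em gate} of a $\tau$-avoider $\si$ in either of the following situations.
\begin{itemize}
\item It is a good cut of $\si$.
\item It is a good cut $\al\oplus\be$ of $\si-u$, where $u$ has displacement at least $n/5$, lies to the left of $\be$ and above $\al$, exceeds at least one point of $\be$, and is left-safe. We call this an {\em upper} gate. The inverse notion is a {\em lower} gate.
\end{itemize}
The largest of the first $p$ entries of $\si$ is $p$ for a cut, $p+1$ for a lower gate, and at least $p+2$ for an upper gate. So $p$ determines the type of the gate and the point $u$. Whether $p$ is a gate of a given type depends only on the first $p+1$ entries of $\si$, or of $\si^{-1}$ for the lower type.

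Let $\si$ have length $n$ and $k$ inversions. If $\si$ has a gate, take the smallest one, $p$. Define $\phi(\si)$ by inserting a singleton at this cut of $\si$ or $\si-u$, with $u$ keeping its position and value. For example, when $\tau=1324$ we have $\phi(521364)=5213476$. The result avoids $\tau$ by Lemmas~\ref{stage} and~\ref{safe}. It has $k$ inversions because the number of inversions involving $u$ equals its displacement. The first $p$ entries of $\si$ and of $\si^{-1}$ are unchanged, and $p$ is still a gate. So $p$ is the smallest gate of $\phi(\si)$, which shows that $\phi$ is injective.

Let $\mathcal R$ consist of the avoiders of length $n$ with $k$ inversions and no gate which, up to inverse, have a point $v=(x,y)$ such that
\begin{itemize}
\item $x\le0.4n$ and $y\ge0.99n+2$, while all other displacements are less than $n/5$, and
\item $\lfloor n/2\rfloor$ is a good cut of $\si-v$, at which $v$ is right-safe.
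\end{itemize}
Define $\psi(\si)$ by inserting a singleton at this cut of $\si-v$ and moving $v$ to $(x+1,y+1)$. The points above $v$ are the same as before, so $\psi(\si)$ avoids $\tau$. It has $k$ inversions. Also $v$ is its point of greatest displacement, so $\psi$ is injective.

Finally, let $\mathcal U$ be the set of avoiders of length $n+1$ with $k$ inversions for which one of the following holds.
\begin{enumerate}
\item[(U0)] All displacements are less than $n/5$, and the first good cut is followed by a component other than a singleton.
\item[(U1)] The first entry is $n+1$.
\end{enumerate}

\begin{lem}\label{disj}
The image of $\phi$, the image of $\psi$, and $\mathcal U$ are pairwise disjoint.
\end{lem}
\begin{proof}
In case (U0) every gate is a cut and there is no candidate for $v$, so neither map applies in reverse. In case (U1) any gate is an upper gate with $u=(1,n+1)$, whereas $\phi$ leaves $u$ with value at most $n$. Moreover, $\psi$ never produces a first entry $n+1$. So $\mathcal U$ misses both images.

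Suppose that $\psi(\si)=\phi(\tilde\si)$, with $v=(x,y)$ as above, and that $\phi$ acted at the gate $p$. The new singleton of $\phi$ lies in column $X=p+2$ for an upper gate, and $X=p+1$ otherwise. Its displacement is at most $1$, so it is not $v$, and $X\ne x+1$. We show that $\si$ has a gate, contradicting $\si\in\mathcal R$.

If $X\le x$, then $\si$ and $\psi(\si)$ agree in the first $X-1$ columns. For a cut or an upper gate, this already makes $p$ a gate of $\si$. For a lower gate it does too, because the distinguished point lies at least as far to the right in $\si$ as in $\psi(\si)$.

If $X>x+1$, then $v$ precedes and exceeds the singleton, so $p$ is an upper gate with $u=v$. The cut $p$ of $\psi(\si)-v$ corresponds to a cut $p$ or $p-1$ of $\si-v$ with the same stage. In $\si$ there are fewer points to the left of $v$, so $v$ is left-safe there as well, and this cut is a gate.
\end{proof}

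Call $\si$ {\em leftover} if it has no gate and is not in $\mathcal R$. It remains to show that there are at most $\#\mathcal U$ leftover permutations.

Put $\de=10^{-5}/r$, and call a point {\em long} if its displacement is at least $\de n$. Suppose that $\si$ has $d$ long points, that $m$ inversions involve at least one of them, and that deleting them leaves $\si'$. Then
\begin{equation}\label{dm}
d\le\frac{2m}{\de n}=o(n).
\end{equation}
So the entries of $\si'$ have displacement at most $\de n+o(n)$. Call an avoider {\em loose} if it has two runs of length at least $\de n$, both beyond position $5\de n$, with a nonsingleton component between them.

\begin{lem}\label{class}
If $\si$ is leftover, then $m\ge0.9n$ and one of the following holds.
\begin{enumerate}
\item[(0)] Either $\si'$ is loose, or it becomes a loose $\tau$-avoider when its two central entries are interchanged.
\item[(1)] We have $m\ge1.05n$, and the positions of $\si'$ in $[0.002n,0.998n]$ form a run.
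\end{enumerate}
\end{lem}
\begin{proof}
Inversions of $\si'$ whose left positions differ pairwise by more than $6\de n$ form a direct sum of copies of $21$. There cannot be $r$ of these, since $\tau$ is a Fibonacci pattern. Taking a maximal family, we see that the nonsingleton components of $\si'$ lie within $9\de n$ of fewer than $r$ positions.

Let $S$ be the set of points of $\si$ that have positions in $[0.01n,0.98n]$ and are singletons of $\si'$. Then $\#S\ge0.96n$. For $s\in S$, let $J(s)$ be the number of long points inverted with $s$, so that $m\ge\sum_sJ(s)$. If $J(s)=0$, then $s$ is a singleton of $\si$. As $\si$ has no gate, Lemma~\ref{stage}(b) shows that this happens fewer than $r$ times. Hence $m\ge0.9n$.

Now assume that (0) fails. Each of $[0.001n,0.002n]$ and $[0.998n,0.999n]$ contains a run of $\si'$ of length $\de n$. Since $\si'$ is not loose, the positions in $[0.002n,0.998n]$ form a run, so $\si'=\ga\oplus\iota\oplus\ga'$ with $\iota$ increasing and $|\ga|,|\ga'|\le0.002n$. Write $\iota_r=12\ldots r$. The permutation
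$$
\si^\circ=\ga\oplus\iota_r\oplus21\oplus\iota_r\oplus\ga'
$$
contains $\tau$. Otherwise we could lengthen its two runs by Lemma~\ref{stage}, and (0) would hold. Thus $\si$ does not contain $\si^\circ$. It follows that every long point has a coordinate less than $0.003n$ or greater than $0.997n$, since otherwise it would supply the central $21$ of $\si^\circ$ together with a point of $\iota$.

Suppose, for a contradiction, that $m<1.05n$. Then $d=O(1)$ by~\eqref{dm}, and $\#S=0.97n-O(1)$. So
\begin{equation}\label{double}
J(s)\ge2\ \text{ for at most $0.09n$ points } s\in S.
\end{equation}

Let $u$ have displacement at least $n/5$, say above the diagonal. It is inverted with at least $0.16n$ points of $S$. The set $S$ splits into $O(1)$ intervals on each of which the set of inverted long points is constant. By~\eqref{double}, some $r+1$ consecutive points of $S$ are inverted with $u$ alone. They form a run of $\si-u$, and the cut before the last of them has a good stage $i$. This cut is not a gate, so $u$ is right-safe by Lemma~\ref{safe}.

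We claim that the value of $u$ exceeds $0.997n$. If not, then $\iota_r\oplus\ga'$ lies above $u$ and so avoids $\tau_{>i}$. Also $\ga\oplus\iota_r$ lies before the cut and so avoids $\tau_{\le i}$. In a copy of $\tau$ in $\si^\circ$, the component $\tau_i=21$ would then have to be the central $21$ or lie in $\ga'$. Either way $\iota_r\oplus\ga'$ would contain $\tau_{>i}$. So $\si^\circ$ avoids $\tau$, which is false. This proves the claim.

By the claim and~\eqref{double}, at most one point has displacement at least $n/5$. Any other long point has a coordinate near $0$ or $n$, so it is not inverted with the points of $S$ in $[0.21n,0.79n]$. All but fewer than $r$ of those points have $J\ge1$. So there is exactly one point $v$ of displacement at least $n/5$, and its smaller coordinate is at most $0.22n$. The middle of $\si-v$ is then a run, and $\lfloor n/2\rfloor$ is a good cut of $\si-v$. Since it is not a gate, $v$ is right-safe there. Hence $\si\in\mathcal R$, a contradiction.
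\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}(a)]
Sort the leftover permutations according to $d$, $m$, and which of the three alternatives in Lemma~\ref{class} applies. This gives at most $3n^3$ classes. Let $\mathcal E$ be a nonempty class, and let $\mathcal F$ be the set of corresponding $\si'$, with the central entries interchanged if the alternative calls for it. Then $\#\mathcal F\ge\#\mathcal E/n^{2d}$. Put
$$
w=\lceil2\sqrt k\,\rceil,\qquad M=\left\lfloor\frac m{168w}\right\rfloor .
$$

In case (0), apply Lemma~\ref{spend} with $m-1$ in place of $m$. Each output has $k$ inversions, has all displacements less than $n/5$, and retains the two runs. Its first good cut comes before the component separating them. Remove the run following this cut, and then change the length of the second run to make the total length $n+1$. This is possible because only $o(n)$ points were inserted, and it preserves avoidance by Lemma~\ref{stage}. The result satisfies (U0).

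In case (1) we have $m-n\ge m/21\ge5\de n$. Apply Lemma~\ref{spend} with $k-n$ and $m-n$ in place of $k$ and $m$. Change the length of the middle run to make the total length $n$, and prepend $n+1$. The new entry cannot belong to a copy of $\tau$, since $\tau_1=1$. The result has $k$ inversions and satisfies (U1).

In both cases the final adjustments are at most $n^{O(1)}$-to-one. Using~\eqref{dm}, we obtain
$$
\#\mathcal E\le\#\mathcal U\cdot n^{4m/(\de n)+O(1)}\,4^{-M},
\qquad\text{where}\qquad
M\ge\frac{m\log n}{400\sqrt c\,n}-1 .
$$
Since $m/n\ge0.9$, we can choose $c$ so small that $\#\mathcal E\le n^{-5}\,\#\mathcal U$ for every class. So there are at most $\#\mathcal U$ leftover permutations, and Lemma~\ref{disj} gives~\eqref{cjs} for all large $n$. Decreasing $c$ once more, we may assume that $k=0$ for the finitely many other $n$. In that case both sides of~\eqref{cjs} equal $1$.
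\end{proof}

\section{A proof of Theorem~\ref{mono} for the remaining patterns}\label{rest}

Part (b) for Fibonacci patterns follows from part (a). So assume that some component of $\tau$ has length at least three. Suppose that~\eqref{cjs} fails along a sequence with $n\to\infty$ and $k\le Cn$. We may assume that $k/n\to\kappa$, and then $\kappa\ge1$ by~\eqref{easy}.

Call a cut of stage $i$ {\em wide} if $|\tau_i|\ge3$. Inserting a singleton at the first wide cut is an injection. Its image misses the set $\mathcal V$ of avoiders of length $n+1$ with $k$ inversions whose first wide cut is followed by the component $21$. Let $\mathcal B$ be the set of avoiders of length $n$ with $k$ inversions and no wide cut. We will reach a contradiction by proving that $\#\mathcal B=o(\#\mathcal V)$.

\begin{lem}\label{lower}
There are $q\in(0,1]$ and $L\ge\max_iL_{\tau_i}(q)$, with $L>1$, such that $\#\mathcal V\ge q^{-k}L^ne^{-o(n)}$.
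\end{lem}
\begin{proof}
Consider triples $(i_j,n_j,k_j)$ with $|\tau_{i_j}|\ge3$, $n_j\ge1$, and $A_j=a_{n_j,k_j}(\tau_{i_j})>0$. For $y>0$, let $s(y)$ be the supremum of the finite convex combinations
$$
\sum_j\lambda_j\frac{\log A_j}{n_j}\qquad\text{subject to}\qquad\sum_j\lambda_j\frac{k_j}{n_j}<y .
$$
This function is bounded, concave, and nondecreasing. Let $\mu\ge0$ be the slope of a supporting line at $\kappa$, and put $q=e^{-\mu}$ and $L=e^{s(\kappa)-\mu\kappa}$. Then $A_jq^{k_j}\le L^{n_j}$ for every triple. So $L\ge L_{\tau_i}(q)\ge\sqrt{1+q}>1$ whenever $|\tau_i|\ge3$. The other components have $L_{\tau_i}(q)\le1$. Since $q^{-k}L^n=e^{s(\kappa)n+o(n)}$, it remains to show that $\#\mathcal V\ge e^{s(\kappa)n-o(n)}$.

Fix a small $\ep>0$ and a combination admissible for $\kappa$ whose value exceeds $s(\kappa)-\ep$. For each $j$, choose $\lfloor(1-\ep)\lambda_jn/n_j\rfloor$ permutations counted by $A_j$. Let $\be$ be the direct sum of all of them, in weakly increasing order of $i_j$. Let $h$ be the least index with $|\tau_h|\ge3$, and form
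$$
\tau_{<h}\oplus21\oplus\pi\oplus\be,
$$
where $\pi$ is a $\tau_h$-avoider chosen to make the length $n+1$ and the inversion number $k$. Such a $\pi$ exists, since it must have length at least $\ep n/2$ and between $0$ and $Cn$ inversions. Indeed, $\tau_h$ contains one of $231$, $312$, $321$, and for each of these the avoiders of length $N$ take every inversion number up to $\lfloor N^2/4\rfloor$.

The stage after $\pi$ is $h$, and the stage after a summand chosen for $i_j$ is at most $i_j$. So our permutation avoids $\tau$ and lies in $\mathcal V$. There are at least $e^{(1-\ep)(s(\kappa)-\ep)n-O(1)}$ choices for $\be$, and $\ep$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}(b)]
Use the $q$ and $L$ of Lemma~\ref{lower} to define the weights of Section~\ref{gap}. Then every negligible subset of $\mathcal B$ has size $o(\#\mathcal V)$.

Put $\ep=1/(10r+15)$ and $\de=\ep/(200r)$. We first observe that the following family is negligible: the sparse avoiders with all displacements at most $10\de n$ and no wide cut in $[0.5n,0.7n]$. Indeed, a nonsingleton component following a cut that is not wide raises the stage. So this interval is covered by at most $r+1$ nonsingleton components and $r+2$ runs. One of them covers $\ep n$ positions, and Lemma~\ref{negl}(b) or (c) applies.

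For $\si\in\mathcal B$, let $\si'$ be obtained by deleting the points of displacement at least $\de n$. There are $O(1)$ of these, so only $n^{O(1)}$ permutations $\si$ give the same $\si'$. Apply the observation to $\si$ and to $\si'$. Outside a negligible subset of $\mathcal B$, we find that $\si$ has a point of displacement greater than $10\de n$ and that $\si'$ has a wide cut in $[0.5n,0.7n]$. Let $\mathcal B'$ be the set of such $\si$. For these, $\inv\si'\le k-10\de n$.

Let $K\ge1$ be the Marcus--Tardos constant of $\tau$, and put
$$
w=\lceil\sqrt{2KCn}\,\rceil,\qquad M=\lfloor\de n/w\rfloor,\qquad M'=M+\lceil C/\de\rceil+2 .
$$
By~\eqref{height}, there is an interval $(y,y+M']$ within $[0.8n,0.9n]$ such that $h_y+h_{y+M'}=O(1)$ in $\si'$. Delete the entries in these positions. Their set of values differs from $(y,y+M']$ in only $O(1)$ elements, and their pattern avoids $\tau$. So the resulting permutations form a set $\mathcal F$ with
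$$
\#\mathcal F\ge\#\mathcal B'\cdot K^{-M}n^{-O(1)},
$$
and each of them still has its wide cut in $[0.5n,0.7n]$.

Apply Lemma~\ref{spend} to $\mathcal F$, with $k-1$ in place of $k$ and $m=\lceil9\de n\rceil$. Each output has $k-1$ inversions, length at most $n-2$, and a wide cut. At its first wide cut insert $21\oplus\iota$, where $\iota$ is the increasing permutation that brings the length to $n+1$. By Lemma~\ref{stage} the result lies in $\mathcal V$, and this last step is at most $(n+1)$-to-one. Since $w^2/k\ge2K$, we conclude that
$$
\#\mathcal V\ge\#\mathcal B'\cdot2^Mn^{-O(1)} .
$$
As $M$ has order $\sqrt n$, this gives $\#\mathcal B'=o(\#\mathcal V)$. Hence $\#\mathcal B=o(\#\mathcal V)$, which completes the proof.
\end{proof}

\end{document}
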